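# Resonant phase shift and smoothing for periodic KdV: a short proof by the recursion operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Oh's theorem on smoothing for periodic KdV in $H^{-s}$, $0\le s<1/2$, including its Lipschitz estimate. The proof uses no Bourgain spaces, Strichartz estimates, normal forms or iteration in time. It also gives the endpoint gain of one full derivative, with bounds that grow only linearly in time.

## 1. Introduction

Consider real solutions of mean zero of
$$u_t+u_{xxx}=(u^2)_x,\qquad x\in\mathbb R/2\pi\mathbb Z. \tag{KdV}$$
We write
$$\langle f\rangle=\frac1{2\pi}\int_0^{2\pi}f\,dx,\qquad f_m=\langle fe^{-imx}\rangle,\qquad \|f\|_\sigma^2=\sum_m\max(1,|m|)^{2\sigma}|f_m|^2 .$$
The mean-zero subspace of $H^\sigma$ is denoted by $H^\sigma_0$.

**Theorem.** *Let $0\le s<1/2$ and $N>0$. There is $C=C(s,N)$ with the following property. Let $u,\tilde u$ solve (KdV) with real data $\varphi,\tilde\varphi\in H_0^{-s}$ of norm at most $N$. Then for all $t\in\mathbb R$ and $0\le\gamma\le1$,*
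$$\Big\|u(t)-\sum_{n\ne0}\varphi_n\exp\Big(inx+in^3t-\frac{2i|\varphi_n|^2}{3n}\,t\Big)\Big\|_{\gamma-s}\le C(1+|t|), \tag{A}$$
$$\|u(t)-\tilde u(t)\|_{\gamma-s}\le C(1+|t|)\,\|\varphi-\tilde\varphi\|_{\gamma-s}. \tag{B}$$

### Previous results

Erdoğan and Tzirakis [3] proved that, without the phase shift, one gains $\gamma<1-2s$ derivatives. Oh [11, Theorem 1] introduced the phase shift. His theorem consists of (A) and (B) for $\gamma\le1-10\delta$, where $0<10\delta<1-2s$, with growth $(1+|t|)^{O(1/\delta)}$. (The coefficient in his phase needs a correction, explained below.) His proof uses two normal form transformations, multilinear estimates in $X^{s,b}$ spaces, Bourgain's $L^4$ and $L^6$ estimates, a contraction argument and an iteration in time.

For $s=0$, the gain of a full derivative follows from the analysis of the Birkhoff map by Kappeler, Schaad and Topalov [9] and of the KdV frequencies by Kappeler and Molnar [8]. I know of no proof other than Oh's that covers the whole range $0\le s<1/2$.

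### What is new

We linearize the equation. The linearized flow commutes with an operator $\Lambda\approx-\partial_x^2$ whose eigenspaces are planes. On each plane the flow preserves area and changes a natural metric at an explicit rate. This gives a linear bound on the linearized flow, and hence (B). Integrating along the ray of data $\varepsilon\varphi$ then gives (A).

All the harmonic analysis is done at a fixed time, using only Cauchy–Schwarz and the Sobolev product rule. No Birkhoff coordinates or inverse spectral theory are needed. The result improves [11] to $\gamma=1$ and to linear growth. Unlike Oh's argument, the proof uses the integrability of KdV, through Lemma 1 and the a priori bound (2).

The operator $\Lambda$ is the mean-zero version of Lenard's recursion operator [4], and the operator identity in the proof of Lemma 1 is classical. So is the quadratic expression $Q$ [5]. The associated operator pencil on the circle was studied in [6]. The splitting of eigenfunctions in Section 4 is modelled on the one used for Hill's operator in [7].

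### The coefficient in the phase

The phase correction in (A) is $c|\varphi_n|^2t/n$ with $c=-2/3$. The correction printed in [11] is $+2|\widehat\varphi(n)|^2t/n$. This is a computational slip. In §3.1 there, the factor $1/3$ is dropped from $T(\mathcal N(v,v),v)$, the sign is reversed in the equation for $v_*$, and powers of $2\pi$ are suppressed.

The profiles for two values of $c$ differ by $O(|t|\|\varphi\|_{-s}^3)$ in $H^{1-3s}$. So for $\gamma\le1-2s$ the printed statement follows from (A).

For $\gamma>1-2s$, only one value of $c$ can work. Take $\varphi_n=|n|^s/k$ for $|n|=2^k$, $k\ge1$, and $\varphi_n=0$ otherwise. For $t\neq0$, the two profiles differ at these frequencies by amounts of order $|n|^{3s-1}k^{-3}$, so their difference is not in $H^{\gamma-s}$. The correction is therefore forced.

### Background and notation

Put $q=u/3$, and denote $x$-derivatives by primes. Then
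$$q_t=-q'''+6qq'. \tag{1}$$
We use two facts about (1).

* Smooth mean-zero data give global smooth solutions that depend smoothly on parameters [1]. The flow extends continuously to $H_0^{-s}$ [2].
* By [10, Theorem 1.1], there is $K=K(s,N)$ such that smooth solutions with $\|q(0)\|_{-s}\le N$ satisfy
$$\sup_t\|q(t)\|_{-s}\le K\|q(0)\|_{-s}. \tag{2}$$

By Fourier truncation of the data and Fatou's lemma, it suffices to prove the Theorem for smooth data.

Set $M=KN$ and $\rho=1-s$, so that $s<1/2<\rho$. Implicit constants depend only on $s$ and $M$. The same holds for the threshold $n_0$, which we enlarge finitely many times.

Since $H^\rho$ is an algebra, duality and interpolation give
$$\|fg\|_\sigma\lesssim\|f\|_\rho\|g\|_\sigma,\qquad \|fg\|_{-\rho}\lesssim\|f\|_{-\sigma}\|g\|_\sigma\qquad(|\sigma|\le\rho). \tag{3}$$
We write $Pf=f-\langle f\rangle$, and $\partial^{-1}f$ for the mean-zero primitive of $Pf$. We put $p=\partial^{-1}q$. The part of $f$ with frequencies $|m|>k$ is $f_{>k}$. For sequences, $\|x\|_{h^\sigma}^2=\sum_{n>n_0}n^{2\sigma}|x_n|^2$.

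## 2. Two identities

Let $q$ be a smooth solution of (1). A mean-zero function $w$ solves the linearized equation $w_t=-w'''+6(qw)'$ exactly when $W=\partial^{-1}w$ solves
$$W_t=-W'''+6P(qW'). \tag{4}$$
By the usual energy estimates, (4) defines an invertible flow on smooth mean-zero functions. The function $q$ itself solves (4). Integration by parts shows that the flow preserves the skew form
$$\Omega(X,Y)=\langle XY'\rangle .$$

On mean-zero functions define
$$\Lambda Y=-Y''+VY,\qquad VY=2P(qY)+2\partial^{-1}(qY').$$
Then $(\Lambda Y)'=PJY$, where $J=-\partial^3+4q\partial+2q'$. Since $J$ is skew,
$$\Omega(\Lambda X,Y)=\Omega(X,\Lambda Y). \tag{5}$$
For real $Y,Z\in\ker(\Lambda-\mu)$, with $\mu\in\mathbb R$, put
$$G(Y,Z)=\langle 3Y'Z'+(4q-\mu)YZ\rangle .$$

**Lemma 1.** *If $Y$ solves (4), then so does $\Lambda Y$. In particular, the flow transports $\ker(\Lambda-\mu)$. Real solutions $Y,Z$ in this kernel satisfy*
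$$\frac d{dt}G(Y,Z)=-12\,\Omega(q,Y)\langle qZ\rangle-12\,\Omega(q,Z)\langle qY\rangle. \tag{6}$$

*Proof.* Let $Af=-f'''+6qf'$ and $Bf=-f'''+6(qf)'$. Collecting the terms linear and quadratic in $q$ gives
$$BJ-JA=(-4q'''\partial-2q'''')+\big(24qq'\partial+12(qq')'\big)=J_t .$$
The number $b=\langle JY\rangle=2\Omega(q,Y)$ is constant in time, and $Y_t=AY-3b$. Since $J1=2q'$ and $B1=6q'$,
$$(JY-b)_t=BJY-6bq'=B(JY-b).$$
As $JY-b=(\Lambda Y)'$, this proves the first claim.

Now let $\Lambda Y=\mu Y$. With $J_\mu=J-\mu\partial$ and $v=2q+\mu$, we have
$$J_\mu Y=b,\qquad J_\mu v=2q_t,\qquad Y_t=vY'-v'Y-2b .$$
Put $Q=Y'^2-2YY''+(4q-\mu)Y^2$. Then
$$\langle Q\rangle=G(Y,Y),\qquad Q'=2YJ_\mu Y=2bY. \tag{7}$$
The part $vY'-v'Y$ of $Y_t$ contributes $vQ'-2Y^2J_\mu v$ to $Q_t$. The second term cancels the contribution $4q_tY^2$ of the coefficient $q$. Adding the contribution of $-2b$, we get
$$Q_t=vQ'+4bY''-4b(4q-\mu)Y .$$
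Hence $\langle Q_t\rangle=4b\langle qY\rangle-16b\langle qY\rangle=-24\,\Omega(q,Y)\langle qY\rangle$. Polarization gives (6). ∎

## 3. The eigenspaces of $\Lambda$ are planes

In this section and the next, time is frozen. The potential $q$ is any element of
$$\mathcal B=\{q\in H_0^{-s}\text{ real}:\ \|q\|_{-s}\le M\},$$
and $\eta$ is any number with $\|q\|_{-s}\le\eta\le M$. We give $\mathcal B$ the $H^{-1/2}$ metric, in which it is compact and connected.

We regard $\Lambda$ as an operator in complex $H_0^{-1/2}$ with domain $H_0^{3/2}$. By (3),
$$\|VY\|_{-\sigma}\lesssim\|q\|_{-\sigma}\|Y\|_{1+\sigma}\qquad(\sigma=s\text{ or }\sigma=1/2).$$
Thus $V:H_0^{3/2}\to H_0^{-1/2}$ is compact and depends continuously in norm on $q\in\mathcal B$. It follows that (5) remains valid, and that $\Lambda-\mu$ is invertible whenever it is injective. Eigenfunctions lie in $H^{2-s}\subset C^1$, and they are smooth if $q$ is.

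For $n\ge1$ put
$$d_m=1+\big||m|-n\big|,\qquad \|Y\|_{(n)}^2=\sum_m(1+|m|/n)^{2+2s}|Y_m|^2 .$$
Note that $\|Y\|_r\le n^r\|Y\|_{(n)}$ for $0\le r\le1+s$.

**Lemma 2.** *Let $R$ be a Fourier multiplier with $|R_m|\le 6/((|m|+n)d_m)$. Then*
$$|m|\,|(VY)_m|\lesssim\eta n^{1+s}\|Y\|_{(n)}\qquad(|m|\le2n), \tag{8}$$
$$\|(RVY)_{>2n}\|_{1+s}\lesssim\eta n^{s}\|Y\|_{(n)}, \tag{9}$$
$$\|RVY\|_{(n)}\lesssim\eta n^{-\rho}\|Y\|_{(n)}. \tag{10}$$

*Proof.* For $m\ne0$ we have
$$m\,(VY)_m=2\sum_j(m+j)\,q_{m-j}Y_j. \tag{11}$$
If $|m|\le 2n$, then $|m+j||m-j|^s\lesssim(n+|j|)^{1+s}$, so Cauchy–Schwarz gives (8).

If $|m|>2n$, then $|R_m|\lesssim m^{-2}$. By (3), the left side of (9) is at most a constant times
$$n^{2s-1}\|qY\|_{-s}+n^{-1}\|qY'\|_{-\rho}\lesssim\eta\big(n^{2s-1}\|Y\|_\rho+n^{-1}\|Y\|_{1+s}\big)\lesssim\eta n^s\|Y\|_{(n)} .$$

For $0<|m|\le2n$, (8) and the inequality $|m|+d_m\ge n$ give
$$|(RVY)_m|\lesssim\frac{\eta n^s}{|m|d_m}\|Y\|_{(n)}\le\eta n^{-\rho}\Big(\frac1{|m|}+\frac1{d_m}\Big)\|Y\|_{(n)} .$$
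Summing the squares and using (9) proves (10). ∎

**Lemma 3.** *Let $Y\ne0$ be a real eigenfunction with real eigenvalue $\mu$. Then $Y$ and $Y'$ have no common zero, and $G(Y,Y)>0$.*

*Proof.* Put $U=Y''-2qY$ and $b=2\langle qY'\rangle$. The eigenvalue equation reads $U'=(2q-\mu)Y'-b$. So $Y$, $Y'$ and $U$ belong to the algebra $H^\rho\subset C^0$, in which the Leibniz rule holds.

Given $x_1\in\mathbb R$, solve
$$f''=(q-\mu/4)f,\qquad f(x_1)=0,\quad f'(x_1)=1 .$$
For the pair $(f,f'-pf)$ this is a linear system with continuous coefficients. Hence $f$ exists on $\mathbb R$, and $f,f'\in H^\rho_{\rm loc}$. Differentiation gives
$$\big(f^2U-2ff'Y'+2f'^2Y+\tfrac\mu2f^2Y\big)'=-bf^2 .$$
If $Y(x_0)=Y'(x_0)=0$, it follows that
$$2Y(x_1)=f(x_0)^2U(x_0)-b\int_{x_0}^{x_1}f^2\,dx .$$
On one of the half-lines $x_1>x_0$, $x_1<x_0$, the two terms on the right are both always $\ge0$ or both always $\le0$. So $Y$ does not change sign there. This is impossible for a nonzero periodic function of mean zero.

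The function $Q=Y'^2-2YU-\mu Y^2$ still satisfies (7). Since $Q'=2bY$, it attains its minimum at a zero of $Y$. (If $b=0$, any zero will do.) At that point $Q=Y'^2>0$. Hence $G(Y,Y)=\langle Q\rangle>0$. ∎

**Proposition 4.** *The spectrum of $\Lambda$ consists of real eigenvalues $\mu_1<\mu_2<\cdots$, each of algebraic and geometric multiplicity two. Let $E_n$ be the real eigenspace of $\mu_n$, and let $\Pi_n:H_0^{-1/2}\to H_0^{3/2}$ be its Riesz projection. Then:*

1. *$\mu_n$ and $\Pi_n$ depend continuously on $q\in\mathcal B$, and $|\mu_n-n^2|<n$ for $n>n_0$.*
2. *$\Omega$ is nondegenerate on $E_n$, and on real functions $\Pi_n$ is the $\Omega$-orthogonal projection onto $E_n$.*
3. *$W=\sum_n\Pi_nW$ in $L^2$ for every smooth $W$ of mean zero.*

*Proof. Localization.* Let $n\ge n_0$ and $\big||\mu|-n^2\big|\le n$. For $|m|\ne n$,
$$|m^2-\mu|\ge\tfrac13|m^2-n^2|\ge\tfrac16(|m|+n)d_m. \tag{12}$$
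If also $|\mu-n^2|\ge n$, then Lemma 2 applies to $R=(-\partial^2-\mu)^{-1}$. By (10), the operator $\Lambda-\mu=R^{-1}(1+RV)$ is injective, and hence invertible.

So $\Lambda$ has compact resolvent, and the circle $\Gamma_n=\{|\mu|=n^2+n\}$ avoids the spectrum for every $q\in\mathcal B$. It encloses $2n$ eigenvalues counted with multiplicity, as it does for $q=0$, and they vary continuously with $q$.

*Real eigenvalues are exactly double.* Let $\mu$ be a real eigenvalue, with eigenspace $E$, generalized eigenspace $\tilde E$ and Riesz projection $\Pi$. By (5), the resolvent is $\Omega$-symmetric, and so is $\Pi$. Thus $\Omega(W,Y)=\Omega(\Pi W,Y)$ for $Y\in\tilde E$ and all $W$. It follows that $\Omega$ is nondegenerate on $\tilde E$, so $\dim\tilde E$ is even.

The form $\Omega(X,(\Lambda-\mu)Y)$ on $\tilde E$ is skew, so its rank is even. Its kernel is $E$, so $\dim E$ is even too. Lemma 3 gives $\dim E\le2$, and therefore $\dim E=2$.

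Let $Y,Z$ be a real basis of $E$. By Lemma 3, $YZ'-Y'Z$ never vanishes, so $\Omega(Y,Z)\ne0$. The range of $\Lambda-\mu$ is $\Omega$-orthogonal to $E$, so it meets $E$ only in $0$. Hence $\tilde E=E$.

*All eigenvalues are real.* The set of $q\in\mathcal B$ for which all eigenvalues inside $\Gamma_n$ are real is closed and contains $0$. It is also open. Indeed, the proof that $\dim\tilde E$ is even applies equally to nonreal eigenvalues. A nonreal eigenvalue and its conjugate thus have total multiplicity at least four, and cannot emerge from a double eigenvalue. By connectedness the set is all of $\mathcal B$. Together with the localization, this proves everything except part 3.

*Completeness.* On $\Gamma_n$ we have $|R_m|\lesssim|m|/n^2$, so (10) gives
$$\|(\Lambda-\mu)^{-1}W-RW\|_0\lesssim n^{-\rho}\|RW\|_{(n)}\lesssim n^{-2-\rho}\|W\|_3 .$$
Integrating over $\Gamma_n$ yields $\sum_{k\le n}\Pi_kW=W-W_{>n}+O(n^{-\rho}\|W\|_3)$ in $L^2$. ∎

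## 4. Comparison with Fourier modes

**Lemma 5.** *For $n>n_0$ and $Y,Z\in E_n$, we have $\|Y\|_{(n)}\sim\|Y\|_0\sim|Y_n|$ and*
$$G(Y,Z)-2in\,\Omega(Y,Z)=4n^2\,\overline{Y_n}Z_n\,\big(1+O(\eta/n)\big), \tag{13}$$
$$\langle qY\rangle=2\operatorname{Re}(\overline{q_n}Y_n)+O(\eta n^{-\rho}|Y_n|). \tag{14}$$
*For real $W\in H_0^\sigma$ with $-s\le\sigma\le\rho$,*
$$\big\|(\Pi_nW)_n-W_n\big\|_{h^{\sigma+1}}\lesssim\eta\|W\|_\sigma. \tag{15}$$

*Proof.* Write $Y=Y^0+Y^1$, where $Y^0$ consists of the modes $\pm n$. Let $R_m=(m^2-\mu_n)^{-1}$ for $|m|\ne n$, and let $R_{\pm n}=0$. The eigenvalue equation becomes
$$Y^1=-RVY,\qquad(\mu_n-n^2)Y_n=(VY)_n .$$
By (12) and Lemma 2,
$$\|Y^1\|_{(n)}\lesssim\eta n^{-\rho}|Y_n|,\qquad|\mu_n-n^2|\lesssim\eta n^s. \tag{16}$$
This proves the norm equivalences. It also shows that $Y\mapsto Y_n$ is a real-linear bijection from $E_n$ onto $\mathbb C$.

In (13), replacing $Y,Z,q,\mu_n$ by $Y^0,Z^0,0,n^2$ gives exactly $4n^2\overline{Y_n}Z_n$. The potential term satisfies
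$$|\langle qYZ\rangle|\lesssim\eta\|Y\|_\rho\|Z\|_s\lesssim\eta n|Y_n||Z_n| .$$
In the other terms the modes $\pm n$ are orthogonal to the remaining modes. By (16), these terms therefore produce an error $O\big((\eta n^s+\eta^2n^{2-2\rho})|Y_n||Z_n|\big)$. Since $2-2\rho<1$, this proves (13).

Next, put
$$\delta_n(W)=\sup\{|\Omega(W,Y^1)|:\ Y\in E_n,\ |Y_n|=1\}.$$
We claim that
$$\|\delta_n(W)\|_{h^\sigma}\lesssim\eta\|W\|_\sigma. \tag{17}$$
Let $|Y_n|=1$, and write $-Y^1=RVY^0+X$ with $X=RVY^1$. In the first term, the factor $m\pm n$ in (11) cancels against (12), giving
$$|m|\,|(RVY^0)_m|\lesssim|p_{m-n}|+|p_{m+n}| .$$
For $|m|\le2n$, (8) and (16) give
$$|m|\,|X_m|\lesssim\eta n^{1-2\rho}d_m^{-1}\lesssim\eta\,d_m^{-2\rho}.$$
For the remaining modes, (9) and (16) give
$$|\Omega(W,X_{>2n})|\le\|W_{>2n}\|_{-s}\|X_{>2n}\|_{1+s}\lesssim\eta n^{-\sigma-\rho}\|W\|_\sigma .$$
Since $|W_m|$ and $|p_m|$ are even in $m$, we obtain
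$$\delta_n(W)\lesssim\sum_mF_{n-m}|W_m|+\eta n^{-\sigma-\rho}\|W\|_\sigma,\qquad F_k=|p_k|+\eta(1+|k|)^{-2\rho}.$$
Because $\rho>1/2$, we have $\|F\|_\rho\lesssim\eta$ and $(n^{-\sigma-\rho})\in h^\sigma$. So (3) proves (17).

Since $\langle qY^1\rangle=-\Omega(p,Y^1)$, (17) with $W=p$ and $\sigma=\rho$ gives (14).

Finally, let $Z=\Pi_nW$. For $Y\in E_n$ we have $\Omega(W-Z,Y)=0$, that is,
$$\Omega(W-Z,Y^0)=-\Omega(W,Y^1)+\Omega(Z^1,Y^1).$$
Taking the supremum over $|Y_n|=1$ and using (16), we get
$$2n|W_n-Z_n|\le\delta_n(W)+O(\eta|Z_n|).$$
For $n_0$ large this implies $n|W_n-Z_n|\lesssim\delta_n(W)+\eta|W_n|$. Now (15) follows from (17). ∎

As a consequence, uniformly in $q\in\mathcal B$ and in all $n\ge1$,
$$G(Y,Y)\sim n^2\|Y\|_0^2,\qquad\|Y\|_{(n)}\sim\|Y\|_0\qquad(Y\in E_n). \tag{18}$$
For $n>n_0$ this is contained in Lemma 5. For each $n\le n_0$ it follows from Lemma 3 and compactness: by Proposition 4, the set of pairs $(q,Y)$ with $q\in\mathcal B$, $Y\in E_n$ and $\|Y\|_0=1$ is compact in $H^{-1/2}\times H^{3/2}$.

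## 5. Proof of (B)

Let $q$ be a smooth solution that stays in $\mathcal B$. By Lemma 1, the eigenvalues $\mu_n$ are constant in time, and the flow (4) maps $E_n(0)$ onto $E_n(t)$. The flow also preserves $\Omega$. By Proposition 4(2), *if $W$ solves (4), then so does $\Pi_nW$.*

Let $Y\neq0$ be a solution in $E_n$, and put $g=G(Y,Y)^{1/2}$. The conservation of $\Omega(q,Y)$ and (18) give
$$|\Omega(q,Y)|\lesssim\|Y(0)\|_{1+s}\lesssim n^sg(0),\qquad|\langle qY\rangle|\lesssim\|Y\|_s\lesssim n^{s-1}g .$$
By (6), $|\dot g|\lesssim n^{2s-1}g(0)\le g(0)$. Therefore
$$\|Y(t)\|_0\lesssim(1+|t|)\|Y(0)\|_0. \tag{19}$$

To sum over $n$, put $[W]_\sigma^2=\sum_{n\ge1}n^{2\sigma}\|\Pi_nW\|_0^2$ for smooth real $W$ of mean zero and $\rho\le\sigma\le\rho+1$. Lemma 5 and the uniform boundedness of $\Pi_1,\dots,\Pi_{n_0}$ give
$$[W]_\sigma\lesssim\|W\|_\sigma\lesssim[W]_\sigma+\|W\|_{\sigma-1}.$$
By Proposition 4(3) and Cauchy–Schwarz, $\|W\|_0\le\sum_n\|\Pi_nW\|_0\lesssim[W]_\rho$. Taking $\sigma=\rho$ above, we get $\|W\|_\rho\lesssim[W]_\rho$. Since $\sigma-1\le\rho$, it follows that $[W]_\sigma\sim\|W\|_\sigma$ on the whole range.

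Apply (19) to each $\Pi_nW$. Every smooth real mean-zero solution $w=W'$ of the linearized equation then satisfies
$$\|w(t)\|_{\gamma-s}\lesssim(1+|t|)\|w(0)\|_{\gamma-s}\qquad(0\le\gamma\le1). \tag{20}$$

Now let $q^\varepsilon$ solve (1) with datum $\frac13\big((1-\varepsilon)\varphi+\varepsilon\tilde\varphi\big)$, for $0\le\varepsilon\le1$. By (2), it stays in $\mathcal B$. Applying (20) to $w=\partial_\varepsilon q^\varepsilon$ and integrating in $\varepsilon$ proves (B). ∎

## 6. Proof of (A)

We first prove the infinitesimal form of (A).

**Lemma 6.** *Let $q$ be a smooth solution with $\sup_t\|q(t)\|_{-s}\le\eta\le M$. Let $w$ solve the linearized equation with $w(0)=q(0)$. Then*
$$\Big\|w_n(t)-\Big(1-\frac{12it}n|q_n(0)|^2\Big)q_n(t)\Big\|_{h^\rho}\lesssim\eta^2(1+|t|).$$

*Proof.* For $n>n_0$, consider the solutions $Y=\Pi_nq$ and $Z=\Pi_n\partial^{-1}w$ of (4). Put $\alpha_n=Y_n$ and $\beta_n=inZ_n$. By (15) and (20),
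$$\|\alpha_n(t)-q_n(t)\|_{h^\rho}\lesssim\eta^2,\qquad\|\beta_n(t)-w_n(t)\|_{h^\rho}\lesssim\eta^2(1+|t|). \tag{21}$$

By Proposition 4(2), $\Omega(q,Y)=\Omega(Y,Y)=0$ and $\Omega(q,Z)=\Omega(Y,Z)$. So $G(Y,Y)$ is constant by (6), and (13) gives
$$|\alpha_n(t)|^2=|\alpha_n(0)|^2\big(1+O(\eta/n)\big). \tag{22}$$
We have $|q_n|+|\alpha_n|\lesssim\eta n^s$ and $2s<1$. Hence (14), (21) and (22) yield $\langle qY\rangle=2|q_n(0)|^2+O(\eta)$ at all times. Therefore
$$\kappa_n(t):=\frac6n\int_0^t\langle qY\rangle\,dt'=\frac{12t}n|q_n(0)|^2+O\Big(\frac{\eta|t|}n\Big)=O(|t|). \tag{23}$$

Suppose that $Y\ne0$, and define
$$\theta=\frac{2n^2\,\Omega(Y,Z)+in\,G(Y,Z)}{G(Y,Y)} .$$
By (13),
$$|\theta\alpha_n-\beta_n|\lesssim\frac\eta n|\beta_n|. \tag{24}$$
The real part of $\theta$ is constant, and (6) gives $\dot\theta=-\frac{6i}n\langle qY\rangle\operatorname{Re}\theta$. Thus
$$\theta(t)=\theta(0)-i\kappa_n(t)\operatorname{Re}\theta(0),$$
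and so $|\theta(t)-(1-i\kappa_n(t))|\lesssim(1+|t|)\,|\theta(0)-1|$.

Multiply this inequality by $|\alpha_n(t)|\sim|\alpha_n(0)|$. Use (24) at times $t$ and $0$, together with the bound $|\beta_n(t)|\lesssim(1+|t|)|\beta_n(0)|$ from (19). The result is
$$|\beta_n(t)-(1-i\kappa_n(t))\alpha_n(t)|\lesssim(1+|t|)\Big(|\beta_n(0)-\alpha_n(0)|+\frac\eta n|\beta_n(0)|\Big).$$
If $Y=0$, then $\alpha_n=0$ at all times, and the same inequality follows directly from (19).

Since $w(0)=q(0)$, (21) shows that the right side has $h^\rho$ norm $O(\eta^2(1+|t|))$. On the left, replace $\alpha_n$, $\beta_n$ and $\kappa_n$ by $q_n$, $w_n$ and $12t|q_n(0)|^2/n$. By (21) and (23), this produces errors of the same size. ∎

To finish, put $\psi=\varphi/3$, and let $q^\varepsilon$ solve (1) with datum $\varepsilon\psi$, for $0<\varepsilon\le1$. By (2), Lemma 6 applies to $q^\varepsilon$ and $w=\varepsilon\partial_\varepsilon q^\varepsilon$, with $\eta=\varepsilon M$. Fix $t$ and set
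$$z_n(\varepsilon)=\varepsilon^{-1}e^{6it\varepsilon^2|\psi_n|^2/n}\,q_n^\varepsilon(t).$$
Then
$$\frac{dz_n}{d\varepsilon}=\varepsilon^{-2}e^{6it\varepsilon^2|\psi_n|^2/n}\Big[w_n(t)-\Big(1-\frac{12it}n|q^\varepsilon_n(0)|^2\Big)q^\varepsilon_n(t)\Big].$$
By Lemma 6, $\|dz_n/d\varepsilon\|_{h^\rho}\lesssim1+|t|$, uniformly in $\varepsilon$.

The linearization of (1) at zero is the Airy equation, so $z_n(\varepsilon)\to e^{in^3t}\psi_n$ as $\varepsilon\to0$. Integrating over $0<\varepsilon\le1$ gives
$$\big\|q^1_n(t)-e^{in^3t-6it|\psi_n|^2/n}\,\psi_n\big\|_{h^\rho}\lesssim1+|t| .$$
The modes $1\le n\le n_0$ are bounded by (2), and the negative modes follow by complex conjugation. Since $u=3q^1$ and $6|\psi_n|^2=\frac23|\varphi_n|^2$, this is (A) for $\gamma=1$, and hence for all $\gamma\le1$. ∎
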